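\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{{\mathrm{LK}}}
\newcommand{\lkp}{{\mathrm{LK}^{+}}}
\newcommand{\lkpp}{{\mathrm{LK}^{++}}}
\newcommand{\lkqs}{{\mathrm{LK}_{\mathtt{shift}}}}
\newcommand{\res}{{\restriction}}

\begin{document}
\title[Unsound Inferences and Proof Length]{Unsound Inferences Make Proofs Only Doubly Exponentially Shorter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera and Baaz stated that cut-free proofs in their calculus $\lkp$ can be non-elementarily shorter than cut-free $\lk$-proofs. We show that this is false. Two short, self-contained arguments establish that (i) cut-free $\lk$ simulates cut-free $\lkp$, and even $\lkpp$, at doubly exponential cost, and (ii) a doubly exponential cost is unavoidable.
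\end{abstract}

\maketitle

\section{Introduction}
Suppose we must convince a skeptic that a building has a door such that, if this door is locked, then so is every door. We might proceed like this:
\begin{enumerate}
\item We point at some door $d$.
\item The skeptic has to maintain that $d$ is locked and that some door is not.
\item We ask him to name an unlocked door $e$, and start over, pointing at $e$.
\item Now he has to maintain that $e$ is locked, and he has contradicted himself.
\end{enumerate}
This is the familiar $\lk$-proof of the drinker formula. Aguilera and Baaz \cite{AB} introduced calculi $\lkp$ and $\lkpp$ in which we may point at $e$ before it has been named, and so need not start over:
\begin{equation}\label{drinker}
\infer{\vdash \exists x\,\big(P(x)\to\forall y\,P(y)\big)}
 {\infer{\vdash P(a)\to\forall y\,P(y)}
  {\infer{P(a)\vdash\forall y\,P(y)}{P(a)\vdash P(a)}}}
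\end{equation}
The first inference is unsound, but conditions on the derivation as a whole ensure that its conclusion is valid. The main theorem of their paper \cite[Theorem 2.6]{AB} is the following assertion about the resulting savings:
\begin{itemize}
\item[$(*)$] The length of the shortest cut-free $\lk$-proof of a formula is not bounded by any elementary function of the length of its shortest cut-free $\lkp$-proof.
\end{itemize}
Their argument passes through a calculus of quantifier shifts and the lower bounds of Statman \cite{St} and Orevkov \cite{Or}. The assertion is quoted in \cite{BL24}, and the argument is presented again in the recent survey \cite{BG}.

We set out to find a simpler proof of $(*)$. There is none, because \emph{$(*)$ is false}. We prove its negation instead, together with the true statement that replaces it: the speed-up of $\lkp$ over $\lk$ is doubly exponential, and no more.

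The reason can be seen in the dialogue. To turn an $\lkp$-proof into an $\lk$-proof, follow it upwards from the root. On meeting a quantifier inference for which no witness is at hand, obtain one legally and start over. A new witness may spoil witnesses obtained before, but only those that come later in a fixed ordering of the variables. The record of usable witnesses thus advances like a binary counter, and with $k$ variables we start over fewer than $2^k$ times along any branch.

The idea of starting over is not ours. The closest work we know is that of Bonichon and Hermant \cite{BH}, continued in \cite{RBCH}, who translate Skolemized tableaux into sequent proofs by grafting copies of a proof onto itself; in \cite{BH} the cost is expected to be non-elementary. Copies of the whole proof are also used in the elementary translation of cut-free $\lkpp$ into cut-free $\lkp$ of Baaz and Loli\'c \cite{BL23} (see also \cite{BG}). Discarding later values when an earlier one is corrected is a device of the $\varepsilon$-substitution method \cite{Ac}. For the related problem of deskolemizing cut-free proofs, exponential upper and lower bounds are due to Baaz, Hetzl, and Weller \cite{BHW}. We have not found either of our two bounds in the literature.

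Section \ref{SectCV} fixes the calculi and states the result. The upper bound, which refutes $(*)$, is proved in Section \ref{SectSim} and the lower bound in Section \ref{SectSpeed}. Section \ref{SectCons} locates an invalid step in the argument of \cite{AB}.

\section{Characteristic Variables}\label{SectCV}
We use the calculi of \cite{AB} without change. A sequent $\Gamma\vdash\Delta$ is a pair of finite sequences of formulae. Free variables $a,b,\dots$ and bound variables $x,y,\dots$ are different symbols. Proofs are trees. The \emph{length} of a proof is its number of inferences, and its \emph{height} is the largest number of inferences on a branch.

The axioms of $\lk$ are $\bot\vdash{}$ and $A\vdash A$ for atomic $A$. Its \emph{structural} rules are weakening, contraction, and exchange, and it has the cut rule. Its \emph{logical} rules are the usual ones for $\wedge$, $\vee$, $\to$, with both premises of a binary rule sharing their context, and
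\begin{align*}
&\infer[\forall L]{\Gamma,\forall x\,A(x)\vdash\Delta}{\Gamma,A(t)\vdash\Delta}
&&\infer[\exists R]{\Gamma\vdash\Delta,\exists x\,A(x)}{\Gamma\vdash\Delta,A(t)}\\[1ex]
&\infer[\exists L]{\Gamma,\exists x\,A(x)\vdash\Delta}{\Gamma,A(a)\vdash\Delta}
&&\infer[\forall R]{\Gamma\vdash\Delta,\forall x\,A(x)}{\Gamma\vdash\Delta,A(a)}
\end{align*}
In each logical inference, then, the conclusion consists of a context $\Gamma\vdash\Delta$ and one \emph{critical} formula, and each premise consists of that context and at most two \emph{auxiliary} formulae. Inferences by $\exists L$ and $\forall R$ are called \emph{strong}, and $a$ is their \emph{characteristic variable}. In $\lk$, it must not occur in the conclusion of the inference.

\begin{defi}[Aguilera--Baaz]\label{DefCalc}
Let $\pi$ be a derivation by these rules, with the restriction on strong inferences dropped. Write $a<_\pi b$ if $b$ occurs in the critical formula of a strong inference of $\pi$ with characteristic variable $a$. Then $\pi$ is an \emph{$\lkpp$-proof} if:
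\begin{itemize}
\item (substitutability) no characteristic variable occurs in the end-sequent;
\item (side-variable condition) $<_\pi$ has no cycles;
\item (very weak regularity) strong inferences with the same characteristic variable have the same critical formula.
\end{itemize}
It is an \emph{$\lkp$-proof} if, moreover, distinct strong inferences have distinct characteristic variables.
\end{defi}

In particular, a characteristic variable does not occur in its own critical formula. This cannot be waived: otherwise one could pass from $\vdash R(a,a)\to R(a,a)$ to $\vdash\forall y\,(R(a,a)\to R(a,y))$ and then to $\vdash\exists x\,\forall y\,(R(x,x)\to R(x,y))$, which fails for equality on a two-element set.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item\label{upper} A sequent with a cut-free $\lkpp$-proof of length $N$ has a cut-free $\lk$-proof of length at most $2^{2^{3N}}$.
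\item\label{lower} For each $n\geq2$, some formula has a cut-free $\lkp$-proof of length $4n-1$, while all its cut-free $\lk$-proofs have length at least $2^{2^{n-2}}$.
\end{enumerate}
\end{theorem}

Every $\lkp$-proof is an $\lkpp$-proof, and $N\mapsto2^{2^{3N}}$ is elementary. Hence:

\begin{cor}\label{CorFalse}
The assertion $(*)$ is false, and so is its analog for $\lkpp$ \cite[Corollary 2.7]{AB}.
\end{cor}

Counting symbols in place of inferences does not rescue $(*)$; see Remark \ref{RemSymbols}.

\section{Elementary Simulation}\label{SectSim}
To keep structural inferences out of the way, we build proofs in which no formula is discarded on the way up, as in Kleene's system G3 \cite{Kl}. Write $U\subseteq T$ if every formula of the sequent $U$ occurs on the same side of the sequent $T$. A \emph{step} with conclusion $T$ is a logical inference of $\lk$ with context $T$ whose critical formula already occurs on the same side of $T$, followed by deletion of the new copy of that formula. The premises of a step are thus $T$ with auxiliary formulae appended, and the characteristic variable of a strong step does not occur in $T$. A \emph{cumulative proof} is a tree of steps in which every leaf $T$ satisfies $U\subseteq T$ for some axiom $U$. Its height is measured in steps.

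\begin{lemma}\label{LemSim}
If $S$ has a cut-free $\lkpp$-proof $\pi$ of height $h$ with $k$ characteristic variables, then $S$ has a cumulative proof of height at most $h2^k$.
\end{lemma}

\begin{proof}
By very weak regularity, each characteristic variable $a_i$ determines a critical formula $C_i=Qx\,A_i(x)$ and an auxiliary formula $B_i=A_i(a_i)$. We regard both as standing on the right if $Q$ is $\forall$ and on the left if $Q$ is $\exists$. By the side-variable condition, we can number the characteristic variables $a_1,\dots,a_k$ so that
\begin{equation}\label{order}
a_j\text{ occurs in }C_i\text{ only if }j<i.
\end{equation}
A \emph{substitution} will be a map $\sigma$ that replaces $a_1,\dots,a_k$ by free variables, not necessarily distinct, and changes nothing else. By substitutability, $S\sigma=S$ for every $\sigma$. For $I\subseteq\{1,\dots,k\}$, put
\[
r(I)=\sum_{1\leq j\leq k,\ j\notin I}2^{k-j}.
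\]
One should think of $I$ as the set of those $i$ for which $a_i\sigma$ is a usable witness.

\begin{claim}\label{ClaimSim}
Let $U$ be a node of $\pi$ whose subproof has height $d$. Suppose that the sequent $T$, the substitution $\sigma$, and the set $I$ satisfy:
\begin{enumerate}
\item[(i)] $S\subseteq T$;
\item[(ii)] $U\sigma\subseteq T$;
\item[(iii)] for every $i\in I$, the formula $B_i\sigma$ occurs on its side of $T$.
\end{enumerate}
Then $T$ has a cumulative proof of height at most $h\cdot r(I)+d$.
\end{claim}

The lemma is the case where $U$ is the root, $T=S$, $\sigma$ is the identity, and $I=\emptyset$, since $r(\emptyset)=2^k-1$. We prove the claim by induction on $h\cdot r(I)+d$.

\medskip\noindent\textsc{Case I.} $U$ is an axiom. Then so is $U\sigma$, and $T$ is a leaf by (ii).

\medskip\noindent\textsc{Case II.} $U$ is inferred from $U'$ by a structural rule. Then $U'\subseteq U$, so the induction hypothesis applies to $U'$ with the same $T$, $\sigma$, and $I$.

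\medskip\noindent\textsc{Case III.} $U$ is inferred by a logical inference that is not strong. Applying $\sigma$ yields an inference by the same rule, and its critical formula is in $T$ by (ii). Make the corresponding step with conclusion $T$. Each premise $T'$ of this step satisfies $T\subseteq T'$ and $U'\sigma\subseteq T'$, where $U'$ is the corresponding premise in $\pi$. By the induction hypothesis, $T'$ has a cumulative proof of height at most $h\cdot r(I)+d-1$.

\medskip\noindent\textsc{Case IV.} $U$ is inferred from $U'$ by a strong inference with characteristic variable $a_i$, and $i\in I$. The sequent $U'$ consists of $B_i$ and formulae of $U$. So $U'\sigma\subseteq T$ by (ii) and (iii), and the induction hypothesis applies to $U'$ with the same $T$, $\sigma$, and $I$.

\medskip\noindent\textsc{Case V.} As in Case IV, but $i\notin I$. Here we start over. Choose a free variable $b$ that does not occur in $T$. Let $\sigma'$ send $a_i$ to $b$ and agree with $\sigma$ elsewhere, let $T'$ be $T$ with $B_i\sigma'$ appended, and put
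\[
I'=\{j\in I: j<i\}\cup\{i\}.
\]
By \eqref{order}, $a_i$ does not occur in $C_i$, so $B_i\sigma'$ is the instance of $C_i\sigma$ at $b$. By (ii), $C_i\sigma$ is in $T$. Hence $T$ follows from $T'$ by a strong step.

Now $T'$, $\sigma'$, and $I'$ satisfy (i)--(iii) with the \emph{root} of $\pi$ in place of $U$. Indeed, (i) and (ii) hold because $S\sigma'=S\subseteq T'$. Condition (iii) holds for $i$ by the choice of $T'$. It holds for $j\in I$ with $j<i$ because $a_i$ does not occur in $B_j$, by \eqref{order}, so that $B_j\sigma'=B_j\sigma$. Furthermore,
\[
r(I')\leq r(I)-2^{k-i}+\sum_{i<j\leq k}2^{k-j}=r(I)-1.
\]
As $d\geq1$, we get $h\cdot r(I')+h\leq h\cdot r(I)+d-1$. The induction hypothesis gives a cumulative proof of $T'$ of at most this height, and one more step gives $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{upper}]
We may assume $N\geq1$. Put $H=N2^N$. Since $h,k\leq N$, Lemma \ref{LemSim} gives a cumulative proof of height at most $H$, which has fewer than $2^{H+1}$ nodes. The end-sequent has at most $N+2$ formulae and a step appends at most two, so each node has at most $4H$ formulae.

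It remains to restore the structural inferences. A step requires one logical inference, one contraction, and at most $8H$ exchanges. A leaf is derived from an axiom by at most $4H$ weakenings and $4H$ exchanges. Each node therefore costs at most $9H$ inferences, and the resulting cut-free $\lk$-proof has length at most
\[
18H\cdot2^H\leq2^{4H}\leq2^{2^{3N}}.\qedhere
\]
\end{proof}

\begin{remark}\label{RemSymbols}
Every formula in the new proof comes from a formula of $\pi$ by replacing free variables with free variables, and every sequent has at most $4H+1$ formulae. So the number of symbols of the new proof is also at most doubly exponential in that of $\pi$.
\end{remark}

\section{Doubly Exponential Speed-Up}\label{SectSpeed}
We prove Theorem \ref{main}\eqref{lower} by nesting $n$ drinker formulae, so that an $\lk$-proof has to run through the binary counter and branch as it goes.

Fix $n\geq2$ and predicate symbols $P_1,\dots,P_n$, where $P_i$ is $i$-ary. The letters $u,v,w$ denote tuples of terms, and $w$ always has length $n$. We write $|u|$ for the length of $u$, $w\res i$ for the initial segment of $w$ of length $i$, and $P(u)$ for $P_{|u|}(u)$. The result $ut$ of appending a term $t$ to $u$ is a \emph{child} of $u$. Define
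\begin{align*}
D(ut)&=P(ut)\to\forall y\,P(uy),\\
M_n(w)&=D(w),\qquad M_i(w)=D(w\res i)\wedge M_{i+1}(w)\quad(1\leq i<n),\\
F_n&=\exists x_1\cdots\exists x_n\,M_1(x_1,\dots,x_n).
\end{align*}

\begin{proposition}
The sequent $\vdash F_n$ has a cut-free $\lkp$-proof of length $4n-1$.
\end{proposition}

\begin{proof}
Let $w=(a_1,\dots,a_n)$ consist of distinct free variables. Derive each $\vdash D(w\res i)$ from $P(w\res i)\vdash P(w\res i)$ by $\forall R$ and ${\to}R$, as in \eqref{drinker}. Then apply $\wedge R$ $n-1$ times and $\exists R$ $n$ times. Each $a_i$ is the characteristic variable of exactly one inference, whose critical formula has the free variables $a_1,\dots,a_{i-1}$, and $F_n$ is closed. Thus Definition \ref{DefCalc} is satisfied.
\end{proof}

\begin{proposition}
Every cut-free $\lk$-proof of $\vdash F_n$ has length at least $2^{2^{n-2}}$.
\end{proposition}

\begin{proof}
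Let $\rho$ be such a proof. After the usual renaming, the characteristic variable of each strong inference occurs only above that inference. By the subformula property, every strong inference is a $\forall R$ with an auxiliary formula $P(u)$, and every binary inference is a $\wedge R$ with a critical formula $M_i(w)$, $i<n$. We call the latter an \emph{$(i,w)$-split}. Read from the root upwards, a branch through it turns either \emph{left}, to $D(w\res i)$, or \emph{right}, to $M_{i+1}(w)$.

Given a branch $\beta$, say that $u$ is \emph{marked} if $P(u)$ is the auxiliary formula of a $\forall R$ on $\beta$. We need four facts.
\begin{enumerate}
\item[(a)] If $P(u)$ occurs in a succedent on $\beta$, then $u$ is marked. If it occurs in an antecedent on $\beta$, then $D(u)$ occurs on $\beta$.
\item[(b)] If a $\forall R$ on $\beta$ marks $ub$, then $D(ut)$ occurs below it for some $t\neq b$.
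\item[(c)] If $D(u)$ occurs on $\beta$ and $i=|u|$, then there is a $w$ extending $u$ such that, below this occurrence, $\beta$ turns right at a $(j,w)$-split for each $j<i$ and, if $i<n$, turns left at an $(i,w)$-split.
\item[(d)] If an $(i,w)$-split lies on $\beta$, then no $\forall R$ above it marks an initial segment of $w$.
\end{enumerate}
For (a)--(c), follow a formula downwards until it becomes auxiliary, and repeat with the critical formula of that inference; the shape of $F_n$ determines the rule each time. In (b), $t\neq b$ because $b$ occurs only above the $\forall R$. Similarly, (d) holds because every term of $w$ occurs in the conclusion of the split.

Call an $(i,w)$-split on $\beta$ \emph{free} if $i=n-1$ and neither $w\res(n-1)$ nor $w$ is marked. Call $\beta$ \emph{admissible} if it obeys the following rule:
\begin{quote}
At an $(i,w)$-split that is not free, turn left if and only if $w\res j$ is marked for all $j>i$.
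\end{quote}
By (d), whether a split is free, and which turn is prescribed if it is not, depend only on the part of $\beta$ below the split. So the admissible branches form a nonempty subtree of $\rho$ that contains both premises of each of its free splits. We show that every admissible branch contains at least $2^{n-2}$ free splits. The subtree then has at least $2^{2^{n-2}}$ leaves. Hence $\rho$ has at least $2^{2^{n-2}}-1$ binary inferences, as well as an $\exists R$, and the proposition follows.

Fix an admissible $\beta$. Say that $u$ is \emph{complete} if it extends to some $w$ such that $w\res j$ is marked for all $j>|u|$.

\medskip\noindent\textsc{Step 1.} \emph{The empty tuple is complete.} The branch ends in an axiom $P(u)\vdash P(u)$. By (a), $u$ is marked and $D(u)$ occurs on $\beta$. Take $i=|u|$ and $w$ as in (c). Since $w\res i=u$ is marked, no $(i,w)$-split or $(i-1,w)$-split on $\beta$ is free. Either $i=n$ or $\beta$ turns left at an $(i,w)$-split, so $w\res j$ is marked for all $j\geq i$. If $i>1$, the rule would then forbid the right turn at the $(i-1,w)$-split given by (c). So $i=1$, as required.

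\medskip\noindent\textsc{Step 2.} \emph{A complete $u$ with $|u|<n-2$ has two complete children.} By definition, $u$ has a child $ub$ that is marked and complete. By (b) and (c), $\beta$ turns left at a $(|u|+1,w)$-split, where $w$ extends $ut$ for some $t\neq b$. This split is not free, since $|u|+1<n-1$. By the rule, $ut$ is complete.

\medskip\noindent\textsc{Step 3.} \emph{For each complete $v$ with $|v|=n-2$, there is a free $(n-1,w)$-split on $\beta$ with $w$ extending $v$.} By (b) and (c), every $\forall R$ on $\beta$ that marks a proper extension of $v$ lies above an $(n-1,w)$-split for some $w$ extending $v$. There is such a $\forall R$, as $v$ is complete. Take the lowest such split on $\beta$. No proper extension of $v$ is marked below it, so it is free by (d).

\medskip
Steps 1 and 2 give at least $2^{n-2}$ complete tuples of length $n-2$. Step 3 assigns distinct free splits to them.
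\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Comparison with the Earlier Argument}\label{SectCons}

\subsection{Quantifier shifts}
In \cite{AB}, the assertion $(*)$ is deduced from two statements about a calculus $\lkqs$, which adds to $\lk$ rules for moving a quantifier outwards across a connective anywhere inside a formula. Proposition 3.2 there says that cut-free $\lkp$ simulates cut-free $\lkqs$ at doubly exponential cost. Theorem 3.3 says that cut-free $\lkqs$ has a non-elementary speed-up over cut-free $\lk$. By Corollary \ref{CorFalse}, they cannot both hold.

We raise no objection to the second statement, but the proof of the first contains an invalid step. It removes the shifts one at a time, each by postponing a quantifier inference. Take the $\lkqs$-proof on the left, which ends in two shifts:
\[
\infer[\text{shift}]{\vdash\exists x\,\forall y\,\big(P(x)\to P(y)\big)}
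 {\infer[\text{shift}]{\vdash\exists x\,\big(P(x)\to\forall y\,P(y)\big)}
  {\infer{\vdash\forall x\,P(x)\to\forall y\,P(y)}
   {\infer{\forall x\,P(x)\vdash\forall y\,P(y)}
    {\infer{\forall x\,P(x)\vdash P(a)}{P(a)\vdash P(a)}}}}}
\qquad
\infer{\vdash\exists x\,\forall y\,\big(P(x)\to P(y)\big)}
 {\infer{\vdash\forall y\,\big(P(a)\to P(y)\big)}
  {\infer{\vdash P(a)\to P(a)}{P(a)\vdash P(a)}}}
\]
Case V of that proof removes the first shift and produces \eqref{drinker}, which is an $\lkp$-proof. Case VII then removes the second shift and produces the derivation on the right. Here $a$ occurs in its own critical formula, so the side-variable condition fails. The construction relies on a characteristic variable being absent below its inference, and this property is lost once the first shift has been removed.

\subsection{Correctness and Skolemization}
The correctness of $\lkpp$ \cite[Theorem 2.8]{AB} is unaffected. In fact, Lemma \ref{LemSim} proves it again: if cuts are admitted as steps, they can be copied just like the inferences of Case III.

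On the other hand, the non-elementary lower bound for Skolemizing cut-free $\lkp$-proofs, drawn from the speed-up in \cite[Section 4.2]{AB}, fails as well. A cut-free $\lk$-proof of a sequent yields a cut-free $\lk$-proof of its structural Skolemization that is no longer \cite{BL94}, and we can apply Theorem \ref{main}\eqref{upper} first.

\section{Concluding Remarks}
By Theorem \ref{main}, the worst-case cost of turning a cut-free $\lkp$- or $\lkpp$-proof of length $N$ into a cut-free $\lk$-proof is $2^{2^{\Theta(N)}}$. We have made no effort to find the constant in the top exponent.

Other results that rest on $(*)$ will need to be reexamined. Our argument says nothing against the non-elementary speed-up for the $\varepsilon$-calculus in \cite{BL24}, which is proved without $(*)$. Non-elementary speed-ups are also reported for tableaux with liberalized $\delta$-rules \cite{BF}. We have not examined those calculi, but Theorem \ref{main}\eqref{upper} applies to any of them that translates into cut-free $\lkpp$ at elementary cost. It would be interesting to know how far the side-variable condition must be relaxed before a correct calculus of this kind gains more than a fixed number of exponentials.

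\end{document}
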